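# A short proof that the imaginary spaces of a normal rational curve form a non-Desarguesian pseudo-arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavese and Santonastaso proved that, for $q\ge hk+1$, the imaginary $(h-1)$-spaces of a normal rational curve in $\mathrm{PG}(hk-1,q)$ form a pseudo-arc contained in no Desarguesian spread. We prove this with one $2\times2$ determinant and a count of the roots of a polynomial. The proof also bounds the number of members that a Desarguesian spread can contain, and it gives non-Desarguesian examples for every $q\ge4$ and every $h\ge2$. We include short proofs of the companion results on osculating spaces, quadrics and additive MDS codes.

## 1. Introduction

Throughout, $h,k\ge2$, $F=\mathbb F_q$ and $K=\mathbb F_{q^h}$. Dimensions are vector space dimensions. A *pseudo-arc* in $\mathrm{PG}(hk-1,q)$ is a set of $h$-dimensional subspaces of $F^{hk}$, any $k$ of which span $F^{hk}$.

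A *$K$-structure* on an $F$-vector space is a $K$-vector space structure extending its $F$-structure. A *$K$-line* is a one-dimensional $K$-subspace. A *Desarguesian spread* is the set of $K$-lines of some $K$-structure on $F^{hk}$. Section 2 checks that this covers the definition by director spaces used in [PS].

Let $I$ be the set of monic irreducible polynomials of degree $h$ over $F$, and put
$$N=|I|=\frac1h\sum_{d\mid h}\mu(h/d)\,q^d,\qquad \theta=1+q+\dots+q^{h-1}.$$
Parametrize the normal rational curve by $\nu(z)=(1,z,\dots,z^{hk-1})$. Its *imaginary spaces* are
$$X_f=F^{hk}\cap\operatorname{span}_K\{\nu(\alpha):f(\alpha)=0\}\qquad(f\in I),$$
and we write $\mathcal P_{h,k,q}=\{X_f:f\in I\}$.

For $t\in F$, the *osculating space* $O_t$ is spanned by the coefficients of $1,z,\dots,z^{h-1}$ in $\nu(t+z)$. The space $O_\infty$ is spanned by the last $h$ standard basis vectors. In characteristic at least $h$, these coefficients are $\nu^{(j)}(t)/j!$, so we recover the osculating spaces of [PS].

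Finally, choose a root $\alpha_f\in K$ of each $f\in I$. Following Neri and Santonastaso [NS], let
$$\mathcal C=\{(u(\alpha_f))_{f\in I}:u\in F[x],\ \deg u<hk\}\subseteq K^N.$$
Two codes are *$F$-equivalent* if they differ by a permutation of the coordinates and an $F$-linear bijection of $K$ in each coordinate.

**Theorem 1** (Pavese–Santonastaso [PS]). *Let $q\ge hk+1$.*

* **(a)** *$\mathcal P_{h,k,q}$ is a pseudo-arc of size $N$. Adding the spaces $O_t$, $t\in F\cup\{\infty\}$, gives a pseudo-arc of size $N+q+1$.*
* **(b)** *No Desarguesian spread contains $\mathcal P_{h,k,q}$.*
* **(c)** *No quadric contains all members of $\mathcal P_{h,k,q}$.*
* **(d)** *The code $\mathcal C$ and its extension by the $q+1$ osculating spaces are additive MDS codes. Neither is $F$-equivalent to a $K$-linear code.*

In [PS], the statements on osculating spaces assume characteristic at least $h$. We do not need this assumption. For fixed $h,k$ and growing $q$, both sizes in (a) are asymptotic to $q^h/h$, so they have the same order of magnitude as Thas's upper bound $q^h+k$ [T].

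**Previous work.** The central assertion is (b), and the only proof I know of is the one in [PS, §3.2]. That proof first shows that the group $\mathrm{PGL}(2,q)$ of the curve fixes no Desarguesian spread. This uses the description of the stabilizer of such a spread and Dickson's results on subgroups of $\mathrm{PGL}(2,q)$. It then applies the theorem of Cossidente, Marino, Pavese, Santonastaso and Sheekey [CMPSS] on the intersection of two Desarguesian spreads, followed by a bound on the size of arcs. The proof of (c) in [PS] uses Glynn's theorem on quadrics through a normal rational curve. More recently, Martínez-Peñas and Rodríguez-Ballesteros [MR2] identified codes such as $\mathcal C$ with polynomial ideal codes and determined their duals and permutation groups.

**What is new.** We give a self-contained proof of (b) that uses no group theory and no structure theorem for spreads or arcs. It proves the following stronger statement.

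**Theorem 2.** *Let $q\ge3$. A Desarguesian spread contains at most $k-2+2\theta/h$ members of $\mathcal P_{h,k,q}$.*

For fixed $h$ and $k$, this is a fraction $O(1/q)$ of the pseudo-arc. In Section 5 we deduce that (b) holds whenever $q\ge4$ and $k\le2+N/9$, however large $h$ is compared with $q$.

**Credit.** The proof of (a) is the standard coprimality argument for polynomial ideal codes; see [MR1, MR2]. Projecting a pseudo-arc to reduce $k$, and the link between linear codes and Desarguesian spreads, are also standard [BGL, AB]. Lemma 3 is Kronecker's substitution. Its two-variable case is the last step in the proof of (c) in [PS], and our proof of (c) keeps that step while removing Glynn's theorem. For $h=k=2$, the quadratic polynomial in Section 3 reflects the fact that the chords of a twisted cubic form a Veronese surface in Plücker coordinates [CHS].

## 2. Translation into polynomials

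For $v\in K^{hk}$, let $X(v)$ be the intersection of $F^{hk}$ with the $K$-span of the Galois conjugates of $v$. Applying the trace $\operatorname{Tr}:K\to F$ coordinatewise, we have
$$X(v)=\operatorname{Tr}(Kv).\tag{1}$$
The inclusion $\supseteq$ is clear. Conversely, if $w\in X(v)$ and $\operatorname{Tr}(\varepsilon)=1$, then $w=\operatorname{Tr}(\varepsilon w)$. This lies in $\operatorname{Tr}(Kv)$, because $\varepsilon w$ is a sum of conjugates of vectors in $Kv$, and conjugate vectors have the same trace.

In [PS], a Desarguesian spread is defined, up to projectivity, as $\{X(v):0\ne v\in\Theta\}$, where $K^{hk}$ is the direct sum of the $h$ conjugates of the $k$-dimensional $K$-subspace $\Theta$. In that situation $\operatorname{Tr}:\Theta\to F^{hk}$ is an $F$-linear bijection. By (1), it carries the $K$-lines of $\Theta$ to the members of the spread. So the spread is Desarguesian in our sense.

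Let $R_m$ be the space of polynomials in $F[x]$ of degree less than $m$. Identify $R_{hk}$ with the dual of $F^{hk}$ by $\langle\sum u_ix^i,v\rangle=\sum u_iv_i$, so that $\langle u,\nu(z)\rangle=u(z)$. By (1), $u$ annihilates $X_f=X(\nu(\alpha_f))$ exactly when $\operatorname{Tr}(\lambda u(\alpha_f))=0$ for all $\lambda\in K$, that is, when $u(\alpha_f)=0$. Hence
$$W_f:=X_f^\perp=\{u\in R_{hk}:f\mid u\}=fR_{h(k-1)}.$$
Similarly, the definition of the osculating spaces gives
$$O_t^\perp=(x-t)^hR_{h(k-1)}\quad(t\in F),\qquad O_\infty^\perp=R_{h(k-1)}.$$

**Proof of Theorem 1(a), for every $q$.** These $N+q+1$ annihilators are distinct and have codimension $h$. The polynomials $f\in I$ and $(x-t)^h$, $t\in F$, are pairwise coprime. Suppose $u$ lies in $k$ of the annihilators. If $O_\infty^\perp$ is not among them, then $u$ has a divisor of degree $hk$, while $\deg u<hk$. Otherwise $u$ has a divisor of degree $h(k-1)$, while $\deg u<h(k-1)$. In both cases $u=0$, so the $k$ corresponding spaces span $F^{hk}$. ∎

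We will also use the estimate
$$hN\ge(q-1)q^{h-1}.\tag{2}$$
Indeed, $q^h-hN$ counts the elements of $K$ of degree less than $h$ over $F$. This number is $q$ if $h=2$, and it is at most $q+q^2+\dots+q^{\lfloor h/2\rfloor}<q^{h-1}$ if $h\ge3$.

## 3. The pseudo-arc is non-Desarguesian

**Lemma 3.** *Let $\Phi\in K[y_0,\dots,y_{m-1}]$ be nonzero, of degree at most $d<q$ in each variable. Then $\Phi(\alpha,\alpha^q,\dots,\alpha^{q^{m-1}})=0$ for at most $d(1+q+\dots+q^{m-1})$ elements $\alpha\in K$.*

*Proof.* By uniqueness of base-$q$ expansions, the substitution $y_j=z^{q^j}$ sends distinct monomials of $\Phi$ to distinct powers of $z$. The result is a nonzero polynomial in $z$ of degree at most $d(1+q+\dots+q^{m-1})$. ∎

**Proposition 4.** *Let $q\ge3$, and give $R_{hk}$ any $K$-structure. Let $S$ be the set of $f\in I$ for which $W_f$ is a $K$-subspace. Then $|S|\le k-2+2\theta/h$.*

*Proof.* **Step 1: reduce to $k=2$.** We may assume $|S|\ge k-2$. Let $g$ be the product of $k-2$ distinct members of $S$, with $g=1$ if $k=2$, and let $S'$ be the set of remaining members. Intersecting the corresponding spaces $W_f$ shows that $gR_{2h}$ is a $K$-subspace, and that so is $gfR_h$ for each $f\in S'$. Dividing by $g$, we obtain a $K$-structure on $R_{2h}$, of $K$-dimension $2$, in which $fR_h$ is a $K$-line for every $f\in S'$.

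**Step 2: take a determinant.** Let $\det$ be the determinant with respect to a $K$-basis of $R_{2h}$. Let $u=\sum_{i=0}^ha_ix^i\in F[x]$, with $a_h=1$. Since $h\ge2$, both $u$ and $xu$ lie in $R_{2h}$, and
$$\det(u,xu)=\sum_{i,j=0}^h\det(x^i,x^{j+1})\,a_ia_j.$$
The right side defines a polynomial $Q\in K[a_0,\dots,a_{h-1}]$ of degree at most $2$. It vanishes at the coefficients of every $f\in S'$, because $f$ and $xf$ lie on the $K$-line $fR_h$.

Moreover, $Q\ne0$. A $K$-line has $F$-dimension $h$, so it cannot contain all of $1,x,\dots,x^h$. Hence $\det(x^i,x^{i+1})\neq0$ for some $i<h$, and this is the coefficient of $a_i^2$ in $Q$.

**Step 3: count roots.** In $Q$, replace each $a_i$ by the coefficient of $x^i$ in $(x-y_0)\cdots(x-y_{h-1})$. Up to sign, these coefficients are the elementary symmetric polynomials, which are algebraically independent and have degree $1$ in each variable. We therefore obtain a nonzero $\Phi\in K[y_0,\dots,y_{h-1}]$ of degree at most $2$ in each variable.

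If $\alpha$ is a root of some $f\in S'$, then $f=\prod_{j=0}^{h-1}(x-\alpha^{q^j})$, so $\Phi(\alpha,\alpha^q,\dots,\alpha^{q^{h-1}})=0$. There are $h|S'|$ such roots. Lemma 3 gives $h|S'|\le2\theta$. ∎

**Proof of Theorem 2.** A $K$-structure on $F^{hk}$ induces one on its dual $R_{hk}$ by $\langle\lambda\cdot u,v\rangle=\langle u,\lambda\cdot v\rangle$. If $X_f$ is a $K$-line, then its annihilator $W_f$ is a $K$-subspace. Apply Proposition 4. ∎

**Proof of Theorem 1(b).** Since $q\ge hk+1$, we have $0\le h(k-2)\le q-5$. Also $\theta<2q^{h-1}$. By (2),
$$h(k-2)+2\theta<(q-5)+4q^{h-1}\le(q-1)q^{h-1}\le hN.\tag{3}$$
So the bound in Theorem 2 is less than $N$. ∎

## 4. Quadrics and codes

In this section $q\ge hk+1$, so $N\ge k$ by (2).

**Proof of Theorem 1(c).** Suppose a quadratic form $E$ on $F^{hk}$ vanishes on every $X_f$. Let $B(v,w)=E(v+w)-E(v)-E(w)$, and extend $B$ bilinearly to $K^{hk}$. Then $B$ vanishes on all pairs of vectors in $\operatorname{span}_KX_f$. This span has dimension $h$, so it equals $\operatorname{span}_K\{\nu(\alpha):f(\alpha)=0\}$.

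Thus $\Phi(y_0,y_1)=B(\nu(y_0),\nu(y_1))$ satisfies $\Phi(\alpha,\alpha^q)=0$ for at least
$$hN\ge q^2-q>(q-2)(q+1)$$
elements $\alpha\in K$. Its degree in each variable is at most $hk-1\le q-2$, so $\Phi=0$ by Lemma 3. The coefficients of $\Phi$ are the matrix entries of $B$. Hence $B=0$, which means that $E$ is additive. The spaces $X_f$ span $F^{hk}$ by (a), so $E=0$. ∎

**Proof of Theorem 1(d).** The coordinate of $\mathcal C$ indexed by $f$ is an $F$-linear map $R_{hk}\to K$ with kernel $W_f$. The extended code has, for each $t\in F\cup\{\infty\}$, one more coordinate, given by an $F$-linear map $R_{hk}\to K$ with kernel $O_t^\perp$. By (a), a nonzero $u$ gives at most $k-1$ zero coordinates. So for either code, or for its restriction to any $n\ge k$ coordinates, encoding is injective and the code is MDS with $|K|^k$ words.

Suppose $\mathcal C$ or its extension is $F$-equivalent to a $K$-linear code. Pull the $K$-structure of that code back to $R_{hk}$. Each $W_f$ corresponds to the set of words vanishing in one fixed coordinate, so it is a $K$-subspace. Thus $S=I$ in Proposition 4, contradicting (3). ∎

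## 5. Smaller fields

The proof of Theorem 1 is complete. The same argument also applies well outside the range $q\ge hk+1$.

**Corollary 5.** *Let $q\ge4$. No Desarguesian spread contains $\mathcal P_{h,k,q}$ if*
$$k\le2+\frac N9\qquad\text{or}\qquad k\le N+2-\binom{h+2}{2}.$$

*Proof.* By (2),
$$\frac{2\theta}h<\frac{2q^h}{h(q-1)}\le\frac{2q}{(q-1)^2}\,N\le\frac89N.$$
The first case now follows from Theorem 2.

For the second case, note that Step 3 applies to any nonzero polynomial of degree at most $2$ in $K[a_0,\dots,a_{h-1}]$. Since $2\theta<hN$, no such polynomial vanishes at the coefficients of every $f\in I$. The polynomials of degree at most $2$ form a space of dimension $D=\binom{h+2}2$, so by linear algebra some $D$-element subset $J\subseteq I$ already has this property.

Suppose $k-2\le N-D$ and a Desarguesian spread contains $\mathcal P_{h,k,q}$. In Step 1 we can then choose the factors of $g$ outside $J$. Step 2 gives a nonzero polynomial of degree $2$ vanishing on $J$, a contradiction. ∎

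In particular, $\mathcal P_{h,2,q}$ is non-Desarguesian for all $q\ge4$ and all $h\ge2$. This statement does not extend to $q=3$. Indeed, $\mathcal P_{2,2,3}$ consists of three pairwise complementary subspaces, and under a suitable identification $F^4\cong K^2$ they are the $K$-lines spanned by $(1,0)$, $(0,1)$ and $(1,1)$.
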